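\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Decoy-state quantum key distribution far beyond the dark-count limit with calibrated detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, within a constant factor, the largest loss at which decoy-state BB84 gives a key when the dark counts are calibrated. Let $e\le1/8$ be the misalignment error and $\gamma$ the ratio of dark counts to photon counts for single-photon pulses. Earlier analyses of laser pulses need $\gamma<1$. We prove that two-way post-processing gives a positive key rate against coherent attacks for $\gamma<(1-2e)(3-22e)/(4e)$. With announced bases and clicks, no post-processing gives a secret bit for $\gamma\ge32(1-2e)^2/(27e)$. At $e=2\%$ the tolerable loss grows by 17 dB, and the two bounds are 2.5 dB apart. The result concerns the range: the proved key rate is extremely small.
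\end{abstract}

\section{Introduction}
Quantum key distribution (QKD) gives two parties, Alice and Bob, a key whose secrecy does not depend on the computing power of an eavesdropper, Eve. Most implementations of BB84 \cite{BB84} use attenuated lasers, whose multi-photon pulses Eve can split \cite{PNS}. The decoy-state method \cite{decoy} bounds the damage, and the range of a link is then set by the dark counts. Chen \emph{et al.} \cite{chen} reached 200 km with photon polarization and superconducting detectors. Better fibers and detectors have since carried a related protocol over 421 km \cite{boaron}. We ask how far given hardware can go.

Two numbers govern the answer. One is the error rate $e$ of the photons that arrive. The other is the ratio $\gamma$ of dark counts to photon counts for a single-photon pulse, which grows in inverse proportion to the transmittance. The single-photon error rate is essentially $e_1=(e+\gamma/2)/(1+\gamma)$.

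The usual analysis attributes the dark counts to Eve. Two-way advantage distillation \cite{maurer,chau} then extends the range of the decoy-state method \cite{ma,li,krawec}. It cannot pass $e_1=1/5$, that is, $\gamma=\frac23(1-5e)$, and this threshold was recently proved optimal for all classical post-processing \cite{sun,exact}. At $e_1=1/4$, or $\gamma=1-4e$, an intercept-resend attack explains the data \cite{curty,pirandola}.

Dark counts, however, arise in Bob's laboratory. Boileau, Batuwantudawe and Laflamme \cite{boileau} treated them as calibrated noise. With one-way post-processing and a perfect single-photon source they reach an error rate of 44\% at $e=1\%$, which means $\gamma<8$. With laser pulses their formula still needs $\gamma<1$ (Section 2). They suggested two-way processing and added noise as possible improvements. The upper bound of Ref.~\cite{moroder} for calibrated detectors does not depend on the dark counts, so it gives no cutoff in distance.

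Here we show that in the calibrated model the true limit is of order $1/e$. Laser pulses give a key below $\gamma\approx3/(4e)$, for example up to $\gamma=68$ at $e=1\%$, and no key above $\gamma\approx32/(27e)$. For $e=0$ there is no limit. To our knowledge both bounds are new.

The proofs build on earlier ideas. Added noise comes from Ref.~\cite{KGR}, and its combination with repetition from Ref.~\cite{SRS}. The criterion of Lemma 1 follows Refs.~\cite{GGK,stasiuk}. The upper bound uses the auxiliary-variable comparison of Refs.~\cite{GGK,pauwels}, in the estimator form of Sun, Bhatti and Elkouss \cite{sun}. Our contributions are the selection rule and its analysis, and the attack and its auxiliary variable.

\section{Dark counts, weak pulses, and two-way communication}
This section explains the mechanism in the high-loss approximation. The proofs do not use it.

Consider one-way processing first. At intensity $\mu$, a fraction $f=\mu/(\mu+\gamma)$ of the counts come from photons, so Alice and Bob share at most $f^2$ bits per count. The formula of Ref.~\cite{boileau} subtracts at least one bit for each photon count from a multi-photon pulse. This costs $f[1-\exp(-\mu)]\ge f\mu/(1+\mu)$ bits per count. Nothing remains if $\gamma\ge1$. Weaker pulses do not help, because dark counts from empty pulses then swamp the data.

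Two-way selection changes this. When the pulse is empty and the count is dark, Eve knows neither bit. Such counts slow the selection down but do not affect whether it eventually succeeds. We can therefore take $\mu$ very small.

The harmful dark counts are those where Eve has kept Alice's photon. Suppose Alice selects blocks whose bits have a small bias $\theta$, and Bob selects blocks with a bias $\phi$. Their advantage is of order $\theta\phi$. Eve gains an amount of order $\gamma\theta^2$ from the lost photons and of order $e\phi^2$ from the transmitted ones. A suitable ratio $\theta/\phi$ wins when $\gamma e$ is below a constant. Bob improves the constant by drawing his bias at random in each block, which makes Eve's states more mixed.

\section{The set-up}
The model is an idealization of the apparatus of Ref.~\cite{chen}.

\subsection{Source}
In each round Alice chooses a basis, $Z$ or $X$, and a bit $a=\pm1$ uniformly. She encodes them without error in a phase-randomized coherent pulse whose intensity is chosen independently. Our protocol uses the vacuum and one weak intensity $\mu$ with equal probabilities. The upper bound allows any intensities.

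\subsection{Detection}
A balanced beam splitter sends the light to a $Z$ arm and an $X$ arm, each with two threshold detectors. The four efficiencies are equal and count as channel loss. The detectors are \emph{calibrated}: each fires by itself with a known probability $0<d<1$ per round, independently of everything else, and Eve neither controls nor sees these events. Stray light from the fiber is not a dark count in this sense.

Bob records no click, a cross click (both arms), or a basis and a bit. A double click in one arm gets a random bit. After the transmission he announces his records except for the bits, and Alice announces her bases.

Without dark counts, $j\ge1$ photons all enter a given arm with probability $2^{-j}$, whatever their polarization. There is also a single channel to a qubit that reproduces the outcomes of either arm \cite{squash}. The receiver is thus a channel that outputs a vacuum flag, a cross flag or a qubit, and the qubit is measured in a random basis. Dark counts act afterwards:
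\begin{itemize}
\item The vacuum flag gives no click with probability $(1-d)^4$, and a uniform basis and bit with probability $Y_0=2(1-d)^2(2d-d^2)$.
\item A qubit outcome survives with probability $(1-d)^2$, and is then flipped with probability $d/2$.
\item All other cases give a cross click.
\end{itemize}
We write $b$ for the bit before the last flip and $\tilde b$ for the recorded bit. For a dark count we take $b$ uniform and flip it in the same way. Then always $\E[\tilde b\,|\,b]=(1-d)b$.

\subsection{Channel}
On the honest channel an empty pulse gives the vacuum flag. A single photon gives a qubit with probability $0<\eta<1$, with error rate $e$ in both bases, and gives the vacuum flag otherwise. A pulse of $j\ge2$ photons gives a qubit with positive probability and a flag otherwise. Its error rate is the same in both bases and lies in $(0,\frac12]$ if $e>0$. These probabilities do not depend on Alice's bit or basis, and outcomes are uniform when the bases differ. Independent loss and depolarization of the photons is an example. Put $C=1-2e$ and
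\begin{equation}
\gamma=\frac{Y_0(1-\eta)}{(1-d)^2\eta}\approx\frac{4d}{\eta},\qquad
\gamma_-=\frac{C(3-22e)}{4e},\qquad \gamma_+=\frac{32C^2}{27e},
\end{equation}
with $\gamma_\pm=\infty$ for $e=0$.

\begin{theorem}
Let $0\le e\le1/8$.

(a) If $\gamma<\gamma_-$, there are $R>0$ and protocols that turn $N$ pulses into at least $RN$ key bits for large $N$. Their composable security error against coherent attacks, and their probability of aborting on the honest channel, tend to zero.

(b) If $\gamma\ge\gamma_+$, there is an attack on individual pulses that reproduces the honest distribution of all the data and has the following property. Take any number of pulses, and any classical post-processing with private randomness and unlimited two-way public discussion. Let $\Omega$ be the public event that a key is output, and let $K_A,K_B$ be the first key bits. Then Eve has a guess $K_E$ with
\begin{equation}\label{converse}
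\Pr[K_E\ne K_A,\Omega]\le4\Pr[K_A\ne K_B,\Omega].
\end{equation}
\end{theorem}

In case (b), an $\varepsilon_c$-correct and $\varepsilon_s$-secret protocol therefore has $\Pr[\Omega]\le2\varepsilon_s+8\varepsilon_c$ on the honest channel. As usual, the public channel is authenticated and no other shared secret is used.

\section{Calculation of the final key}
We prove part (a). The protocol has integer parameters $k,n,m$, a tolerance $\xi\le\mu^2$, and a finitely supported distribution $w$ on the real line.
\begin{enumerate}
\item Alice and Bob permute the rounds at random and publish each round with probability $1/2$. They abort if the frequency of some outcome, given Alice's setting, differs from its honest value by more than $\xi$.
\item They keep the other rounds that have intensity $\mu$ and basis $Z$ on both sides. In each they multiply both bits by a public random sign. They take a fixed number of these rounds, slightly below the expected number, and abort if there are too few. The rounds are cut into groups of $m$ blocks of length $n$.
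\item For each group Alice draws a secret uniform $x=\pm1$ and Bob a secret uniform $y=\pm1$. For each block Bob also draws a secret $t$ from $w$. Alice and Bob pass the block with the respective probabilities
\begin{equation}\label{filter}
\prod_{i=1}^n\frac12\Big(1+\frac{xa_i}{\sqrt k}\Big),\qquad
\prod_{i=1}^n\frac12\Big(1+\frac{yt\tilde b_i}{(1-d)\sqrt k}\Big).
\end{equation}
Here $k$ is large enough for these to be probabilities. Each party announces only whether all $m$ blocks passed.
\item The bits $x$ of the groups passed by both form the raw key. One-way error correction, verification and privacy amplification follow.
\end{enumerate}

\subsection{Four kinds of counts}
Consider a collective attack whose expected frequencies are within $2\xi$ of the honest ones. We call it \emph{admissible}. As in Ref.~\cite{boileau}, the kept rounds are of four kinds. We tell Eve the kind of each round and give her the information listed.
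\begin{itemize}
\item Weight $v$: an empty pulse and a dark count. The bits are uniform and independent, and Eve has nothing.
\item Weight $D$: a nonempty pulse and a dark count. The bits are uniform and independent, and Eve has $a$.
\item Weight $s$: a single photon sent and a qubit received. Eve has a purification.
\item Weight $\tau$: any other received qubit. Eve has $a$ and $b$.
\end{itemize}
The no-click frequency fixes the probability of the vacuum flag. Subtracting the known dark counts then fixes the rates of qubits and of their errors. The vacuum decoy shows that an empty pulse gives anything other than the vacuum flag with probability $O(\mu^2)$. Multi-photon pulses have probability at most $\mu^2/2$. Up to a common sifting factor, therefore,
\[
v=Y_0+O(\mu),\qquad D=Y_0\mu(1-\eta)+O(\mu^2),
\]
\[
s=(1-d)^2\mu\eta+O(\mu^2),\qquad \tau=O(\mu^2).
\]
The error rates $e_Z,e_X$ of the single-photon qubits are $e+O(\mu)$. Normalize so that $v+D+s+\tau=1$, and let $s_0$ be the honest value of $s$. As $\mu\to0$, uniformly over admissible attacks,
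\begin{equation}\label{limits}
D\to0,\quad s/s_0\to1,\quad D/s\to\gamma,\quad \tau/s\to0,\quad e_Z,e_X\to e.
\end{equation}

In a round of the third kind we may regard Alice as measuring one half of a two-qubit state. Averaging over equal Pauli operators on both sides makes this state Bell-diagonal. Eve may be given the purification of the average \cite{KGR}, because $X\otimes X$ is the public sign of step 2 and $Z\otimes Z$ does not change the bits. Her conditional vectors are then
\begin{equation}\label{vectors}
\begin{aligned}
\sqrt{1-\pi_0}\,|0\rangle+a\sqrt{\pi_0}\,|1\rangle&\qquad(b=a),\\
\sqrt{1-\pi_1}\,|2\rangle+a\sqrt{\pi_1}\,|3\rangle&\qquad(b=-a).
\end{aligned}
\end{equation}
Here $(1-e_Z)\pi_0=e_X-\lambda$ and $e_Z\pi_1=\lambda$, for an unknown $\lambda\in[0,e_X]$.

Let $\sigma^{ab}$ be Eve's operator for one kept round, with trace $\Pr[a,b]$. It is a direct sum over the four kinds. Her operator for a block that passes \eqref{filter} is
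\begin{equation}
\sigma_{xy}=4^{-n}\,\E_t\,\sigma\Big(\frac x{\sqrt k},\frac{yt}{\sqrt k}\Big)^{\otimes n},
\qquad \sigma(\theta,\phi)=\sum_{a,b}(1+\theta a)(1+\phi b)\sigma^{ab}.
\end{equation}
Reversing both bits acts on Eve's system as a unitary whose square is the identity. This unitary exchanges $\sigma_{xy}$ and $\sigma_{-x,-y}$. Define
\[
p=\Tr\sigma_{++},\qquad q=\Tr\sigma_{+-},\qquad A=\Tr\sqrt{\sigma_{++}}\sqrt{\sigma_{--}}.
\]
We call $A$ the affinity of the two operators. It satisfies $A\le p$.

\subsection{Key from repeated blocks}
The Devetak--Winter rate \cite{DW} per group is the passing probability times $H(x|E)-H(x|y)$, with the entropies conditioned on passing.

\begin{lemma}
If $A>q>0$, this rate is at least
\begin{equation}\label{rate}
R_m=\frac18A^m\exp\big(-\sqrt{2mp/A}\,\big)-\frac12q^m\Big(3+m\log_2\frac pq\Big),
\end{equation}
which is positive for large $m$.
\end{lemma}

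\begin{proof}
Put $M=2(p^m+q^m)$. A group passes with probability $M/4$, and the state is then $\sum_{x,y}|xy\rangle\langle xy|\otimes\sigma_{xy}^{\otimes m}/M$. Bob errs with probability $\epsilon=2q^m/M$, and $1/\epsilon\le2(p/q)^m$. Hence
\[
H(x|y)\le\epsilon\log_2(4/\epsilon)\le\epsilon\,[3+m\log_2(p/q)].
\]

Next, $H(x|E)\ge-\log_2(1-P_{\rm err})\ge P_{\rm err}$, where $P_{\rm err}$ is Eve's least error probability in guessing $x$. We keep only the terms with $x=y$ and use the Nussbaum--Szko\l a inequality \cite{NS}. For positive operators with eigenpairs $(\alpha_i,|i\rangle)$ and $(\beta_j,|j'\rangle)$, it says that the two error weights of any test add up to at least $\frac12\sum_{i,j}\min(\alpha_i,\beta_j)|\langle i|j'\rangle|^2$. Applied to the tensor powers, it gives
\[
P_{\rm err}\ge\frac{A^m}{2M}\,\E\exp(-|L|/2).
\]
Here $L$ is a sum of $m$ independent copies of $\ln(\alpha_i/\beta_j)$, where the eigenpairs are now those of $\sigma_{++}$ and $\sigma_{--}$, and $(i,j)$ has probability $\sqrt{\alpha_i\beta_j}\,|\langle i|j'\rangle|^2/A$.

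Each copy has mean zero, by the exchange symmetry. Its second moment is at most $8p/A$, because $u^2\le8\cosh(u/2)$ gives $\sqrt{\alpha\beta}\ln^2(\alpha/\beta)\le4(\alpha+\beta)$. So $\E|L|\le\sqrt{8mp/A}$. Jensen's inequality and multiplication by $M/4$ give \eqref{rate}.
\end{proof}

\subsection{Choice of the selection rule}
\begin{lemma}
If $\gamma<\gamma_-$, there are $w,\mu,k,n$ and $c>0$ such that $A\ge(1+c)q$ for every admissible attack.
\end{lemma}

\begin{proof}
The affinity is additive over direct sums, multiplicative over tensor products and continuous in trace norm. It cannot decrease under a partial trace, by Lieb's concavity theorem. For finite mixtures of vectors, it is a continuous function of their Gram matrix.

Fix $w$ and put $n=\lceil k/s_0\rceil$. Take any sequence of admissible attacks with $\mu\to0$ and $k\to\infty$, and pass to a subsequence on which $\lambda$ converges. It suffices to choose $w$ so that $\liminf A/q$ exceeds a fixed number greater than one on all such subsequences. Since $\Tr\sigma(\theta,\phi)=1+\theta\phi\,[s(1-2e_Z)+O(\tau)]$, we have
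\begin{equation}\label{qlimit}
4^nq\to\E_t\exp(-Ct).
\end{equation}

\emph{Step 1: purification.} We purify all parts of $\sigma(\theta,\phi)$ except the part of weight $D$. The $b=a$ sector of \eqref{vectors} has weight $s(1-e_Z)(1+\theta\phi)$ and is purified by
\[
\sqrt{1-\pi_0}\,|0\rangle|0\rangle+\sqrt{\pi_0}\,|1\rangle\big(u|0\rangle+\sqrt{1-u^2}\,|1\rangle\big),
\qquad u=\frac{\theta+\phi}{1+\theta\phi}.
\]
Two such vectors have overlap $1-\pi_0(u-u')^2/2$, up to fourth-order terms that are uniform in $\pi_0$. The $b=-a$ sector is treated in the same way, with $-\phi$ in place of $\phi$.

The parts of weight $v$ and $\tau$ are diagonal, and we purify them with the square roots of their entries. Their linear terms cancel by the sign symmetry. The direct sum $\psi(\theta,\phi)$ of these vectors satisfies, for arguments of order $k^{-1/2}$,
\begin{equation}\label{gram}
\begin{aligned}
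\langle\psi(\theta,\phi)|\psi(\theta',\phi')\rangle={}&1-D+\frac s2(1-2e_Z)(\theta\phi+\theta'\phi')\\
&-\frac s2\big[(e_X-\lambda)(\Delta\theta+\Delta\phi)^2+\lambda(\Delta\theta-\Delta\phi)^2\big]\\
&+O(s/k^2+\tau/k),
\end{aligned}
\end{equation}
where $\Delta\theta=\theta-\theta'$ and $\Delta\phi=\phi-\phi'$.

\emph{Step 2: the limit.} The part of weight $D$ does not depend on $\phi$, and hence not on $t$. It contributes a factor $D\sqrt{1-1/k}$ to the affinity for each round of that kind. Summing over the positions of these rounds gives
\begin{equation}\label{binomial}
4^nA\ge\sum_{l=0}^n\binom nl\big(D\sqrt{1-1/k}\big)^l(1-D)^{n-l}A_{n-l}.
\end{equation}
Here $A_h$ is the affinity of the two mixtures, over $t$, of the vectors $[\psi(\pm1/\sqrt k,\pm t/\sqrt k)/\sqrt{1-D}\,]^{\otimes h}$. The coefficients in \eqref{binomial} add up to
\[
(1-D+D\sqrt{1-1/k})^n\to\exp(-\gamma/2).
\]
After normalization they are binomial, with success probability at most $D\to0$. So they concentrate on $l=o(n)$.

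Assume $e>0$, and put $\kappa=1-2\lim\lambda/e\in[-1,1]$. For $h/n\to1$, Eqs.~\eqref{limits} and \eqref{gram} show that the overlap of the vectors with arguments $(x,t)/\sqrt k$ and $(x',t')/\sqrt k$ tends to
\begin{equation}\label{gramlimit}
\exp\Big\{\frac C2(xt+x't')-\frac e2\big[(\Delta t+\kappa\Delta x)^2+(1-\kappa^2)\Delta x^2\big]\Big\}.
\end{equation}
Let $|u\rangle$ now denote the positive wave function whose square is the normal density with mean $u$ and variance $\delta=1/(4e)$. Then $\langle u|u'\rangle=\exp[-e(u-u')^2/2]$. So \eqref{gramlimit} is the Gram matrix of the vectors
\[
\exp(Cxt/2)\,|t+\kappa x\rangle\otimes|x\sqrt{1-\kappa^2}\rangle.
\]
The second factor does not depend on $t$. It follows that
\begin{equation}\label{Alimit}
\liminf4^nA\ge\exp\big[-\gamma/2-4e(1-\kappa^2)\big]\Tr\sqrt{\rho_+}\sqrt{\rho_-},
\end{equation}
where $\rho_\pm=\E_t\exp(Ct)\,|{\pm}(t+\kappa)\rangle\langle\pm(t+\kappa)|$.

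\emph{Step 3: a Gaussian bias.} A centered normal mixture of the vectors $|u\rangle$, with variance $V$, has a kernel proportional to
\[
\exp\Big[-\frac{(z+z')^2}{8(V+\delta)}-\frac{(z-z')^2}{8\delta}\Big].
\]
Its square root has a kernel proportional to
\[
\exp\Big[-\frac{(z+z')^2}{8W}-\frac{(z-z')^2}{8W'}\Big],
\qquad W,W'=V+\delta\pm\sqrt{V(V+\delta)}.
\]
Indeed, this kernel is positive semidefinite because $W\ge W'$. Squaring it replaces $W$ and $W'$ by their arithmetic and harmonic means, which are $V+\delta$ and $\delta$. Two copies of the mixture translated by $\pm u$ therefore have affinity $\exp(-u^2/W)$.

For the moment, let $w$ be normal with variance $V$ and mean $t_0=C(W-V)$. The factor $\exp(Ct)$ moves the mean to $CW$, and $\E\exp(Ct)/\E\exp(-Ct)=\exp(2Ct_0)$. The logarithm of the ratio of the right sides of \eqref{Alimit} and \eqref{qlimit} is thus
\begin{equation}
\begin{aligned}
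\Lambda&=2C^2(W-V)-\frac{(CW+\kappa)^2}W-4e(1-\kappa^2)-\frac\gamma2\\
&\ge C^2(W-2V)-2C-\frac1W-\frac\gamma2.
\end{aligned}
\end{equation}
We used $2C\kappa+4e(1-\kappa^2)\le2C$, which holds for $|\kappa|\le1$ because $4e\le C$. As $V\to\infty$, we have $W-2V\to3\delta/2=3/(8e)$. The lower bound then tends to
\[
\frac{3C^2}{8e}-2C-\frac\gamma2=\frac{\gamma_--\gamma}2>0.
\]
Fix $V$ so that the bound is positive, and replace $w$ by a fine finite discretization. This approximates \eqref{qlimit}, and it approximates $\rho_\pm$ in trace norm. The approximation is uniform in $\kappa$, which only translates the states. So $\Lambda$ stays above a positive constant.

If $e=0$, the square bracket in \eqref{gram} disappears in the limit. A point mass at any $t_0>\gamma/4$ then gives $\Lambda=2t_0-\gamma/2>0$.
\end{proof}

\subsection{Coherent attacks}
Fix the parameters of Lemma 2. The expression \eqref{rate} increases with $A$, so we may substitute $(1+c)q$ for $A$. Choose $m$ to make it positive at the honest values of $p$ and $q$. These two numbers are continuous functions of the tested frequencies. After reducing $\xi$, Eve's entropy per group therefore exceeds the cost of error correction on the honest channel by a fixed positive amount, for all admissible attacks.

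Other collective attacks pass the test with exponentially small probability. The groups are independent and identically distributed, and their number is proportional to $N$. The asymptotic equipartition property and the leftover hash lemma \cite{renner} then give a key of length proportional to $N$, with secrecy error $\varepsilon=2^{-\sqrt N}$ against collective attacks. Verification with $\lceil\sqrt N\rceil$ hash bits gives correctness. The honest abort probability tends to zero by the law of large numbers.

To pass to coherent attacks, replace each multi-photon pulse by a classical record of its basis and bit. Eve can prepare the real pulse from this record, and the analysis above already gives it to her. Alice's system is now finite-dimensional, and so is Bob's by Section 3.2. Step 1 of the protocol makes it permutation-invariant.

We apply the postselection theorem \cite{CKR} in the form proved for prepare-and-measure protocols in Ref.~\cite[Sec.~III]{nahar}. Let $d_0$ be the joint dimension per round, and put $\Gamma=\binom{N+d_0^2-1}{N}$. Suppose that each collective attack either passes with probability at most $\varepsilon$, or leaves enough smooth min-entropy for the leftover hash lemma to give secrecy $\varepsilon$. The theorem states that the key, shortened by $2\log_2(\Gamma/\varepsilon)$ bits, has secrecy error $O(\Gamma\sqrt\varepsilon)$ against all attacks. Since $\Gamma$ is polynomial in $N$, part (a) follows.

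\section{Calculation of the distance limit}
We now prove part (b), where $e>0$.

\subsection{The attack}
Eve measures the photon number and leaves empty pulses alone. From a multi-photon pulse she keeps a photon, and so learns $a$ once the bases are announced. She reproduces its honest statistics by forwarding either nothing, or one photon with Pauli noise, or an unpolarized pulse of $l$ photons. The last option gives the cross flag with probability $1-2^{1-l}$ and a random bit otherwise. For large $l$ she offsets these few random bits exactly, by lowering the probability and the noise of the forwarded photon.

She keeps a single photon with probability $1-\eta$. Otherwise she applies $I,X,Z,Y$ with probabilities $1-7e/4$, $3e/4$, $3e/4$, $e/4$ and keeps the environment. The error rate is $e$ in both bases. In either basis her vectors have the form \eqref{vectors}, with
\[
\pi_0=\frac{3e}{4(1-e)},\qquad \pi_1=\frac14.
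\]
After the announcements she measures in the basis $(|0\rangle\pm|1\rangle)/\sqrt2$, $(|2\rangle\pm|3\rangle)/\sqrt2$. She learns whether $a=b$ and obtains a sign $g$ with mean $2a\sqrt{\pi_i(1-\pi_i)}$.

She also marks each single photon that she kept with probability $1-\gamma_+/\gamma$. Call a count \emph{active} if it has matching bases and comes from an unmarked single-photon pulse. Let $\mathcal I$ consist of the announcements, the photon numbers, the list of active rounds, and $a$ for the inactive counts from nonempty pulses with matching bases. Eve knows $\mathcal I$. Given $\mathcal I$, the rounds are independent, and in every inactive round Alice's and Bob's data are independent. Alice's intensities are just private randomness once the photon numbers are given.

\subsection{An auxiliary bit}
Put $r=\gamma_+/4=8C^2/(27e)$. In an active round, each pair with $b=a$ has weight $P_1=r+(1-e)/2$, and each pair with $b=-a$ has weight $P_2=r+e/2$. The term $r$ is due to dark counts.

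Eve forms a real number $G$. If she kept the photon, $G=a/\sqrt2$. Otherwise $G$ is a multiple of $g$. She chooses the multiples so that transmitted photons contribute $ac_1$ to $P_1\E[G|a,a]$ and $-ac_2$ to $P_2\E[G|a,-a]$, where
\[
c_1=\frac{2(1-e)}{3\sqrt2},\qquad c_2=\frac C{3\sqrt2}.
\]
With $i=1$ for $b=a$ and $i=2$ for $b=-a$, this gives
\begin{equation}
P_i\E[G|a,b]=ah_i,\qquad P_i\E[G^2|a,b]=\frac r2+\frac{c_i^2}{\nu_i},
\end{equation}
where $h_1=r/\sqrt2+c_1$, $h_2=r/\sqrt2-c_2$ and
\[
\nu_1=2(1-e)\pi_0(1-\pi_0)=\frac{3e}2(1-\pi_0),\qquad
\nu_2=2e\pi_1(1-\pi_1)=\frac{3e}8.
\]

We first check that
\begin{equation}\label{second}
\E[G^2|a,b]\le1.
\end{equation}
For $i=2$ this holds because $c_2^2/\nu_2=r/2$. For $i=1$, put $\zeta=e/C\le1/6$. Then $c_1^2/\nu_1=(r/2)(1+\zeta)^2/(1-\pi_0)$, so we need
\[
(1+\zeta)^2\le(1-\pi_0)\,[1+(1-e)/r].
\]
The right side is at least $(1-3\zeta/4)(1+27\zeta/8)$. This exceeds $(1+\zeta)^2$ by $\zeta(20-113\zeta)/32>0$, which proves \eqref{second}.

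Next, $h_1^2-h_2^2=(1-4e/3)(r+1/6)$ and $P_1^2-P_2^2=C(r+1/4)$. Their difference is
\[
\frac{16C^2}{81}-\frac1{12}+\frac{5e}{18},
\]
which is positive because $C\ge3/4$. We may therefore scale $G$ down, preserving \eqref{second}, until
\begin{equation}\label{det}
P_1^2-h_1^2=P_2^2-h_2^2.
\end{equation}

Define a fictitious bit $J=\pm1$, drawn from $(a,b)$ with fresh randomness, such that $\E[J|a,b]=\E[G|a,b]$. This is possible by \eqref{second}. Given either value of $J$, the table of $(a,b)$ is proportional to a matrix with diagonal entries $P_1\pm h_1$ and off-diagonal entries $P_2\pm h_2$. Its determinant vanishes by \eqref{det}. Thus $a$ and $b$ are independent given $J$. Moreover, given $(a,b)$, the number $G$ has the same mean as $J$ and no larger variance.

\subsection{No secret bit}
This last step follows Ref.~\cite{sun}. Write the key bits as $\pm1$. Let $F$ be the public discussion, and let $\mathbf J$ and $\mathbf G$ collect the values of $J$ and $G$ in the active rounds.

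Alice's and Bob's data are independent given $(\mathcal I,\mathbf J)$. Each message depends only on its sender's data, private randomness and the earlier messages. So they remain independent given $(\mathcal I,\mathbf J,F)$. On $\Omega$, let $\Phi_A(\mathbf J)$ and $\Phi_B(\mathbf J)$ be the conditional means of $K_A$ and $K_B$. Since $1-\Phi_A^2\le2(1-\Phi_A\Phi_B)$,
\begin{equation}\label{mse}
\E\big[(K_A-\Phi_A(\mathbf J))^2;\Omega\big]\le4\Pr[K_A\ne K_B,\Omega].
\end{equation}

For fixed $(\mathcal I,F)$, write $\Phi_A$ as a multilinear polynomial in $\mathbf J$, taking the value zero at points of probability zero. Eve computes $\Phi_A(\mathbf G)$ and guesses its sign.

Condition on $\mathcal I$ and on all the active pairs $(a,b)$. Then $(F,K_A)$ is independent of $\mathbf J$ and $\mathbf G$, and both vectors have independent components. Expand $K_A-\Phi_A$ about their common mean. The second moment is a sum of squared coefficients times products of variances. It therefore cannot increase when $\mathbf G$ replaces $\mathbf J$, and \eqref{mse} also holds for $\Phi_A(\mathbf G)$. A wrong guess makes the squared error at least one. This proves \eqref{converse} and completes the proof of the theorem.

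\subsection{Values for the 200 km link}
Ref.~\cite{chen} reports counting rates of $1.320\times10^{-8}$ for the vacuum and $9.094\times10^{-7}$ at intensity $0.6$. These give $\eta\approx1.49\times10^{-6}$ and $\gamma\approx8.84\times10^{-3}$ at 200 km. After subtracting the dark counts, the reported error rates give $e\approx1.3\%$ for the signal pulses and $e\approx2.0\%$ for the decoy pulses.

Table \ref{tab} converts each threshold to a distance by $L=200+50\log_{10}(\gamma/0.00884)$ km. This is an extrapolation within the model of Section 3. It assumes 0.2 dB/km and constant $e$, treats all vacuum counts as calibrated dark counts, and ignores the efficiency mismatch of that experiment.

\begin{table}[ht]
\centering
\caption{Asymptotic thresholds, and the corresponding distances for the parameters of Ref.~\cite{chen}.}
\label{tab}
\begin{tabular}{llcccc}
\hline
 & & \multicolumn{2}{c}{$e=1.3\%$} & \multicolumn{2}{c}{$e=2\%$}\\
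Threshold & Dark counts & $\gamma$ & km & $\gamma$ & km\\ \hline
Two-way limit, $e_1=1/5$ & given to Eve & 0.62 & 292 & 0.60 & 292\\
Intercept-resend, $e_1=1/4$ & given to Eve & 0.95 & 302 & 0.92 & 301\\
One-way formula \cite{boileau} & calibrated & $<1$ & $<303$ & $<1$ & $<303$\\
Key, part (a) & calibrated & 50.8 & 388 & 30.7 & 377\\
No key, part (b) & calibrated & 86.5 & 400 & 54.6 & 390\\ \hline
\end{tabular}
\end{table}

\section{Concluding remarks}
With calibrated dark counts, the smallest usable transmittance of decoy-state BB84 is of order $ed$, where earlier analyses of laser pulses needed order $d$. At $e=2\%$ a key exists up to a single-photon error rate above 48\%. As $e\to0$, our two bounds differ by the factor $128/81$, or 2.0 dB. The exact constant remains open.

The result has three limitations. The rate \eqref{rate} is far too small for practical use, because very few groups pass, and we have not tried to optimize it. Part (a) needs accurately known dark counts that Eve cannot influence, and an honest channel without stray light. Part (b) does not cover protocols that keep the bases or the positions of the clicks secret.

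\end{document}
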